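# A short proof of global averaging for the dispersion-managed NLS with $L^2$ data

Claude

*Autonomous unpublished manuscript*

**Abstract.** Campos, Murphy and Van Hoose proved global-in-time averaging for the two-dimensional cubic NLS with rapidly oscillating dispersion. They used one argument for $H^s$ data with $s>0$, and another for $L^2$ data when the dispersion is pointwise positive. We give a single short proof of both cases, which also covers $L^2$ data with sign-changing dispersion. It consists of an elementary linear lemma and one contraction on the whole half-line.

## 1. Introduction

Call $\gamma:\mathbb R\to\mathbb R$ *admissible* if it is $1$-periodic, if $\gamma,1/\gamma\in L^\infty$, and if it has finitely many discontinuities in $[0,1]$. Put $a=\int_0^1\gamma$ and $F(z)=|z|^2z$. On $\mathbb R\times\mathbb R^2$ we compare

$$
i\partial_tu^\varepsilon+\gamma(t/\varepsilon)\Delta u^\varepsilon=F(u^\varepsilon),\qquad u^\varepsilon(0)=\varphi, \tag{1}
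$$

with the averaged equation

$$
i\partial_tu+a\Delta u=F(u),\qquad u(0)=\varphi. \tag{2}
$$

As usual, a solution is a function in $C_tL^2_x\cap L^4_{t,\mathrm{loc}}L^4_x$ that satisfies Duhamel's formula. We write $\|\cdot\|_p$ for the $L^p(\mathbb R^2)$ norm, and $\|v\|_S=\|v\|_{L^\infty_tL^2_x}+\|v\|_{L^4_{t,x}}$.

**Theorem.** *Let $\gamma$ be admissible with $a>0$, let $\varphi\in L^2(\mathbb R^2)$, and let $u$ solve (2). For all sufficiently small $\varepsilon>0$, equation (1) has a unique global solution $u^\varepsilon$. It belongs to $S(\mathbb R)$, and*

$$
\lim_{\varepsilon\to0}\|u^\varepsilon-u\|_{S(\mathbb R)}=0 .
$$

### Previous results

Antonelli, Saut and Sparber [1] proved averaging on compact time intervals for piecewise constant $\gamma$ and $H^2$ data. The best global result I know is that of Campos, Murphy and Van Hoose [3]. It is the theorem above under either of two further hypotheses.

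1. **$\varphi\in H^s$ for some $s>0$.** The proof uses the Strichartz estimates of Murphy and Van Hoose [7], interpolation, $TT^*$ and the Christ–Kiselev lemma. It then uses persistence of regularity, the fractional product rule, a local theory, and an induction over time intervals with a continuity argument on each. It gives a rate $\varepsilon^{c}$ for some small $c=c(s)>0$.
2. **$\gamma(t)>0$ for all $t$.** The proof changes the time variable and follows Ntekoume's homogenization method [9]. It uses a stability theorem, a frequency decomposition of the solution and integration by parts in time. A further argument undoes the change of variable.

Murphy [6] later adapted the first proof to the three-dimensional cubic equation. Robert [10] and Murphy and Zheng [8] extended the well-posedness theory and the Strichartz theory. I know of no other proof of the global averaging theorem.

### What is new

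The theorem needs neither hypothesis 1 nor hypothesis 2, so it contains both cases of the main theorem of [3]. Two choices shorten the proof.

- We work in $L^3_tL^6_x$, so the nonlinearity lies in $L^1_tL^2_x$. Every estimate on the oscillating Duhamel term then follows from a homogeneous estimate by Minkowski's inequality. The averaging error tends to zero by dominated convergence, with no regularity assumption.
- We give $L^1_tL^2_x$ a bounded weight built from $u$. One contraction then yields global existence, the space-time bound and convergence together. No local existence theory, stability theorem or bootstrap is needed.

Transferring the homogeneous Strichartz estimate by a change of variables is an idea of [7]; we give a short complete proof. The comparison of phases comes from [1, 3]. The pair $(3,6)$ is standard for the cubic equation, and exponential weights in fixed point arguments go back to Bielecki [2].

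Sections 2 and 3 contain the whole proof. Section 4 is optional and recovers the rate of [3] with an explicit exponent.

### Results quoted

We quote two results, both about constant dispersion. Set

$$
\|v\|_X=\|v\|_{L^\infty_tL^2_x}+\|v\|_{L^3_tL^6_x}.
$$

Cauchy–Schwarz gives $\|f\|_4^4\le\|f\|_2\|f\|_6^3$, so $\|v\|_S\le2\|v\|_X$.

**Strichartz estimate** [4, Section 2.3]. If $i\partial_tv+\Delta v=G$ in the Duhamel sense on $I\times\mathbb R^2$, and $t_0\in I$, then

$$
\|v\|_{X(I)}\le C\big(\|v(t_0)\|_2+\|G\|_{L^{4/3}_{t,x}(I\times\mathbb R^2)}\big) \tag{3}
$$

with an absolute constant $C$.

**Dodson's theorem** [5]. For $a>0$ and $\varphi\in L^2$, equation (2) has a unique global solution, and $u\in L^4_{t,x}(\mathbb R\times\mathbb R^2)$. (Rescaling $x$ reduces this to $a=1$.)

Together these give $u\in X(\mathbb R)$. As in [3], Dodson's theorem serves only to supply the limit $u$ and its space-time bound.

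## 2. The linear lemma

Let $\Gamma_\varepsilon(t)=\int_0^t\gamma(\tau/\varepsilon)\,d\tau$ for $\varepsilon>0$, and let $\Gamma_0(t)=at$. For $\varepsilon\ge0$ define

$$
U_\varepsilon(t,s)=e^{i(\Gamma_\varepsilon(t)-\Gamma_\varepsilon(s))\Delta},\qquad M_\varepsilon=1-e^{\varepsilon\Delta}.
$$

On $L^2$ we have $\|M_\varepsilon\|\le1$, and $M_\varepsilon\to0$ strongly as $\varepsilon\to0$.

**Lemma.** *There are constants $A,B$, depending only on $\gamma$, such that for all $\varepsilon\ge0$, $s\in\mathbb R$ and $\psi\in L^2$,*

$$
\|U_\varepsilon(\cdot,s)\psi\|_X\le A\|\psi\|_2, \tag{4}
$$

$$
\|(U_\varepsilon-U_0)(\cdot,s)\psi\|_X\le B\|M_\varepsilon\psi\|_2. \tag{5}
$$

*Proof of (4).* Up to finitely many points, $[0,1]$ is a union of finitely many, say $n$, open intervals $J$ on which $\gamma$ is continuous and $\int_J|\gamma|<a$. Since $1/\gamma\in L^\infty$, the sign of $\gamma$ is constant on each $J$.

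The intervals $\Gamma_1(J+k)=\Gamma_1(J)+ka$, $k\in\mathbb Z$, have length less than $a$, so they are disjoint. Hence $\Gamma_\varepsilon=\varepsilon\Gamma_1(\cdot/\varepsilon)$ is injective on $\varepsilon(J+\mathbb Z)$. Changing variables on each of these $n$ sets gives

$$
\int_{\mathbb R}h(\Gamma_\varepsilon(t))\,dt\le n\|1/\gamma\|_{L^\infty}\int_{\mathbb R}h(\tau)\,d\tau
$$

for every Borel function $h\ge0$. For $\varepsilon=0$ the same holds with constant $1/a$.

Take $h(\tau)=\|e^{i(\tau-\Gamma_\varepsilon(s))\Delta}\psi\|_6^3$ and apply (3) with $G=0$. This bounds the $L^3_tL^6_x$ norm. The $L^\infty_tL^2_x$ bound is unitarity.

*Proof of (5).* The function $\Gamma_1(t)-at$ is continuous and periodic, so it has finite oscillation $b$. Therefore $\Gamma_\varepsilon(t)-\Gamma_\varepsilon(s)$ differs from $a(t-s)$ by at most $b\varepsilon$. For $f\in H^2$ and $p\in\{2,6\}$, the fundamental theorem of calculus gives

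$$
\|(U_\varepsilon-U_0)(t,s)f\|_p\le\int_{-b\varepsilon}^{b\varepsilon}\|U_0(t,s)e^{i\theta\Delta}\Delta f\|_p\,d\theta .
$$

By Minkowski's inequality and (4),

$$
\|(U_\varepsilon-U_0)(\cdot,s)f\|_X\le2Ab\,\varepsilon\|\Delta f\|_2 .
$$

Write $\psi=e^{\varepsilon\Delta}\psi+M_\varepsilon\psi$. Apply the last bound to the first piece and (4) to the second. Since $ye^{-y}\le1-e^{-y}$ for $y\ge0$, we have $\varepsilon\|\Delta e^{\varepsilon\Delta}\psi\|_2\le\|M_\varepsilon\psi\|_2$. This proves (5) with $B=2A(b+1)$. $\square$

## 3. Proof of the theorem

The substitution $v(t)\mapsto\overline{v(-t)}$ replaces $\gamma(t)$ by $\gamma(-t)$, which is admissible and has the same mean. So it suffices to work on $[0,\infty)$.

For $G\in L^1_tL^2_x$ define

$$
D_\varepsilon G(t)=-i\int_0^tU_\varepsilon(t,s)G(s)\,ds .
$$

Then $D_\varepsilon G\in C_tL^2_x$, and Minkowski's inequality and (4) give

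$$
\|D_\varepsilon G\|_X\le A\|G\|_{L^1_tL^2_x}. \tag{6}
$$

Equation (1) reads $u^\varepsilon=U_\varepsilon(\cdot,0)\varphi+D_\varepsilon F(u^\varepsilon)$, and (2) is the same equation with $\varepsilon=0$.

**Step 1: the residual.** Since $u\in L^3_tL^6_x$, we have $F(u)\in L^1_tL^2_x$. Put

$$
r_\varepsilon:=U_\varepsilon(\cdot,0)\varphi+D_\varepsilon F(u)-u=(U_\varepsilon-U_0)(\cdot,0)\varphi+(D_\varepsilon-D_0)F(u).
$$

By (5), Minkowski's inequality and dominated convergence,

$$
\delta_\varepsilon:=\|r_\varepsilon\|_X\le B\|M_\varepsilon\varphi\|_2+B\int_0^\infty\|M_\varepsilon F(u(s))\|_2\,ds\longrightarrow0 . \tag{7}
$$

We look for a solution of the form

$$
u^\varepsilon=u+r_\varepsilon+D_\varepsilon G=U_\varepsilon(\cdot,0)\varphi+D_\varepsilon\big(F(u)+G\big).
$$

This solves (1) whenever $G\in L^1_tL^2_x$ is a fixed point of

$$
\Phi(G):=F(u+r_\varepsilon+D_\varepsilon G)-F(u).
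$$

**Step 2: the weight.** Let $\lambda=(24A)^{3/2}$, and define

$$
\omega(t)=\exp\Big(\lambda\int_t^\infty\|u(\tau)\|_6^3\,d\tau\Big),\qquad
\|G\|_\omega=\int_0^\infty\omega(t)\|G(t)\|_2\,dt .
$$

We have $1\le\omega\le W:=\omega(0)<\infty$, so $\|\cdot\|_\omega$ is an equivalent norm on $L^1_tL^2_x$. By Hölder's inequality,

$$
\|fgh\|_\omega\le W\|f\|_X\|g\|_X\|h\|_X. \tag{8}
$$

Since $(\omega^{3/2})'=-\frac32\lambda\,\omega^{3/2}\|u\|_6^3$, we also have

$$
\int_s^\infty\omega^{3/2}\|u\|_6^3\,dt\le\lambda^{-1}\omega(s)^{3/2}.
$$

Fubini's theorem, Hölder's inequality in $t$ and (4) now give, for every $\varepsilon\ge0$,

$$
\begin{aligned}
\int_0^\infty\omega\,\|u\|_6^2\,\|D_\varepsilon G\|_6\,dt
&\le\int_0^\infty\!\!\int_s^\infty\omega(t)\|u(t)\|_6^2\,\|U_\varepsilon(t,s)G(s)\|_6\,dt\,ds\\
&\le\int_0^\infty\Big(\int_s^\infty\omega^{3/2}\|u\|_6^3\,dt\Big)^{2/3}A\|G(s)\|_2\,ds\\
&\le A\lambda^{-2/3}\|G\|_\omega=\tfrac1{24}\|G\|_\omega .
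\end{aligned} \tag{9}
$$

In particular $\big\||u|^2D_\varepsilon G\big\|_\omega\le\frac1{24}\|G\|_\omega$, however large $u$ is.

**Step 3: the contraction.** The inequality $|F(z)-F(z')|\le3\max(|z|,|z'|)^2|z-z'|$ implies

$$
|F(u+w)-F(u+w')|\le6\big(|u|^2+|w|^2+|w'|^2\big)|w-w'|. \tag{10}
$$

By (8) and (10),

$$
\|\Phi(0)\|_\omega\le6W(\|u\|_X^2+\delta_\varepsilon^2)\,\delta_\varepsilon .
$$

Let $\rho=(192WA^3)^{-1/2}$, which does not depend on $\varepsilon$. By (7), for all small $\varepsilon$ we have $\delta_\varepsilon\le A\rho$ and $\|\Phi(0)\|_\omega\le\rho/2$.

Suppose that $\|G\|_\omega,\|G'\|_\omega\le\rho$. By (6), the functions $w=r_\varepsilon+D_\varepsilon G$ and $w'=r_\varepsilon+D_\varepsilon G'$ have $X$ norm at most $2A\rho$. Their difference is $D_\varepsilon(G-G')$. In (10), estimate the term containing $|u|^2$ by (9), and the other two by (8) and (6). This gives

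$$
\|\Phi(G)-\Phi(G')\|_\omega\le\big(\tfrac14+48WA^3\rho^2\big)\|G-G'\|_\omega=\tfrac12\|G-G'\|_\omega .
$$

Thus $\Phi$ maps the closed ball of radius $\rho$ into itself and is a contraction there. Its fixed point satisfies $\|G\|_\omega\le2\|\Phi(0)\|_\omega$. The corresponding $u^\varepsilon$ is a global solution of (1), it lies in $X\subset S$, and

$$
\tfrac12\|u^\varepsilon-u\|_S\le\|u^\varepsilon-u\|_X\le\delta_\varepsilon+12AW(\|u\|_X^2+\delta_\varepsilon^2)\,\delta_\varepsilon\longrightarrow0. \tag{11}
$$

**Uniqueness.** This is standard, and we include it for completeness. Let $v$ solve (1) on $[0,T]$. Between consecutive discontinuities of $\gamma(\cdot/\varepsilon)$, the bi-Lipschitz substitution $\tau=\Gamma_\varepsilon(t)$ turns (1) into

$$
i\partial_\tau v+\Delta v=F(v)/\gamma(t/\varepsilon)\in L^{4/3}_{\tau,x}.
$$

There are finitely many such intervals, so (3) gives $v\in X([0,T])$. If $v=u^\varepsilon$ on $[0,t_0]$ with $t_0<T$, then (6) gives

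$$
\|v-u^\varepsilon\|\le3A\big(\|v\|^2+\|u^\varepsilon\|^2\big)\|v-u^\varepsilon\|
$$

in the norm of $L^3([t_0,t_0+\eta];L^6)$. For small $\eta$ this forces $v=u^\varepsilon$ on that interval too. By continuity in $L^2$, the two solutions agree on all of $[0,T]$. $\square$

## 4. Complement: the rate of convergence

In this section, implicit constants depend only on $\gamma$ and $\|u\|_{X(\mathbb R)}$.

**Proposition.** *In the setting of the theorem, for all small $\varepsilon$,*

$$
\|u^\varepsilon-u\|_{S(\mathbb R)}\lesssim\|(1-e^{\varepsilon\Delta})\varphi\|_2 .
$$

*In particular, the error is $O(\varepsilon^{s/2})$ if $\varphi\in H^s$ with $0<s\le2$.*

*Proof.* Again we work on $[0,\infty)$. By (7) and (11), it suffices to show that $\|M_\varepsilon F(u)\|_{L^1_tL^2_x}\lesssim\|M_\varepsilon\varphi\|_2$.

Suppose that $z=U_0(\cdot,0)\psi+D_0G$, where $G\in L^1_tL^2_x$ and

$$
\|G(t)\|_2\le6\|u(t)\|_6^2\|z(t)\|_6+g(t). \tag{12}
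$$

Multiply (12) by $\omega$ and integrate. By (9), the contribution of $D_0G$ is at most $\frac14\|G\|_\omega$ and can be absorbed. With (4) and (6), this yields

$$
\|z\|_X+\|G\|_{L^1_tL^2_x}\lesssim\|\psi\|_2+\|g\|_{L^1}. \tag{13}
$$

We apply this twice. Write $f_h=f(\cdot+h)$ for spatial translation, and let $\mathbb E$ denote the Gaussian average in $h$ for which $e^{\varepsilon\Delta}f=\mathbb Ef_h$.

First take $z=d_h:=u_h-u$, $\psi=\varphi_h-\varphi$ and $G=F(u_h)-F(u)$. Since $\|u_h\|_6=\|u\|_6$, inequality (12) holds with $g=0$. Hence

$$
\mathbb E\|d_h\|_X^2\lesssim\mathbb E\|\varphi_h-\varphi\|_2^2=2\langle M_\varepsilon\varphi,\varphi\rangle\lesssim\|M_\varepsilon\varphi\|_2. \tag{14}
$$

Next take $z=M_\varepsilon u=-\mathbb Ed_h$, $\psi=M_\varepsilon\varphi$ and $G=M_\varepsilon F(u)$. Expand

$$
F(u_h)-F(u)=2|u|^2d_h+u^2\overline{d_h}+R_h,\qquad |R_h|\le(3|u|+|d_h|)\,|d_h|^2 .
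$$

Averaging in $h$ and using $\|d_h\|_6\le2\|u\|_6$, we obtain (12) with $g=5\|u\|_6\,\mathbb E\|d_h\|_6^2$. Hölder's inequality and (14) give $\|g\|_{L^1}\lesssim\|M_\varepsilon\varphi\|_2$, so (13) gives the required bound on $M_\varepsilon F(u)$.

The last assertion follows from $1-e^{-y}\le y^{s/2}$ for $y\ge0$ and $0<s\le2$. $\square$
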